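\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title[The order of the minimum degree of minimal Ramsey graphs]
{The order of the minimum degree of\\ minimal Ramsey graphs for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of $s_r(K_k)$, the least minimum degree of a minimal $r$-Ramsey graph for $K_k$, whenever one of the two parameters is fixed. It is $\Theta(k^2)$ for every fixed $r\ge2$, and $\Theta(r^2\ln r)$ for every fixed $k\ge3$. These statements were known for $r=2$ and for $k=3$ respectively. Moreover, $s_r(K_k)=O(k^2r^2)$ as soon as $k\ge\ln^3r$. The main tool is a recursive construction, built on generalised quadrangles, of graphs whose clique number survives the deletion of random vertices.
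\end{abstract}

\maketitle

\section{Introduction}

We write $G\rightarrow(H)_r$, and say that $G$ is \emph{$r$-Ramsey for $H$}, when the edges of $G$ cannot be coloured with $r$ colours without creating a monochromatic copy of $H$. Let $\mathcal{M}_r(H)$ be the family of graphs that have this property but lose it on passing to any proper subgraph. This family is non-empty by Ramsey's theorem, and many classical Ramsey parameters are extremal values over it. Our subject is
\[
s_r(H):=\min_{G\in\mathcal{M}_r(H)}\delta(G),
\]
where $\delta(G)$ is the minimum degree of $G$.

Burr, Erd\H{o}s and Lov\'asz \cite{BEL} introduced this parameter in 1976 and proved that $s_2(K_k)=(k-1)^2$. For three or more colours, even the order of growth in $k$ has remained unknown. The best upper bound for fixed $r$ is the following result from \cite{HRS}.

\begin{thm}[H\`an, R\"odl, Szab\'o]
If $k$ is sufficiently large and $r<k^2$, then $s_r(K_k)\le80^3(r\ln r)^3(k\ln k)^2$.
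\end{thm}

In the opposite regime, where $k$ is fixed, Fox, Grinshpun, Liebenau, Person and Szab\'o \cite{FGLPS} showed that
\[
c_kr^2\frac{\ln r}{\ln\ln r}\le s_r(K_k)\le C_kr^2(\ln r)^{8(k-1)^2}.
\]
The gap has been closed only for triangles \cite{GW}.

\begin{thm}[Guo, Warnke]
$s_r(K_3)=\Theta(r^2\ln r)$.
\end{thm}

When both parameters vary, Bamberg, Bishnoi and Lesgourgues \cite{BBL} proved that $s_r(K_k)=O(k^5r^{5/2})$, and they conjectured an upper bound of $k^2r^2$ times a polynomial in $\ln k$ and $\ln r$. Bishnoi and Lesgourgues \cite{BL} obtained the bound $O(k^3r^3\ln^3k)$. More recently, Hermitian unitals led to the following estimates \cite{AMSV}.

\begin{thm}[Attwa, Mattheus, Szab\'o, Verstra\"ete]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $k$ and $r$ are sufficiently large and $k\le r\ln^2r$, then
\[s_r(K_k)=O\bigl(k^2r^{2+30/k}\ln^{20}r\,\ln^{20}k\bigr).\]
\item For every $k\ge3$ there is a constant $C_k$ such that $s_r(K_k)\le C_kr^2\ln^2r$ for all $r\ge2$.
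\end{enumerate}
\end{thm}

Our main result is sharp, up to a constant factor, in both of the classical regimes.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $r\ge2$ and $k\ge3$.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge\ln^3r$, then $(k-1)^2\le s_r(K_k)\le Ck^2r^2$.
\item In all cases, $cr^2\ln r\le s_r(K_k)\le Ck^3r^2\ln r$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For every fixed $r\ge2$ we have $s_r(K_k)=\Theta(k^2)$. For every fixed $k\ge3$ we have $s_r(K_k)=\Theta(r^2\ln r)$.
\end{cor}

Part (i) gives the bound conjectured in \cite{BBL} with no logarithmic factor at all. Together the two parts give $s_r(K_k)=O(k^2r^2\ln^4r)$ for all $r$ and $k$.

Fox et al.\ \cite[Conjecture 5.2]{FGLPS} predicted that $s_r(K_k)=\Theta(r\,f_{k-1,k}(r)^2)$ for fixed $k$. Here the Erd\H{o}s--Rogers function $f_{k-1,k}(n)$ is the largest size of a $K_{k-1}$-free vertex set that can be guaranteed in a $K_k$-free graph on $n$ vertices. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} have shown that $f_{k-1,k}(n)=\Theta(\sqrt{n\ln n})$, so Corollary~\ref{cor:main} confirms this prediction.

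We work with the packing reformulation of the problem. Consider pairwise edge disjoint $K_{k+1}$-free graphs $G_1,\dots,G_r$ on a set $V$, with the property that in every partition $V=V_1\cup\dots\cup V_r$ (empty parts allowed) some $G_i[V_i]$ contains $K_k$. Let $P_r(k)$ be the least possible size of $V$.

\begin{lemma}[{\cite[Theorem 1.5]{FGLPS}}]\label{lem:equiv}
If $r,k\ge2$, then $s_r(K_{k+1})=P_r(k)$.
\end{lemma}

The standard way to bound $P_r(k)$ goes back to Dudek and R\"odl \cite{DR}. One places a random complete $k$-partite graph on each line of a geometry. A set of points then needs about $k\ln k$ points on a line before it is likely to meet all $k$ parts, and this costs a factor $\ln^2k$ in the number of vertices. We avoid the loss by using, in place of the $k$-partite graph, a blow-up of the following graph.

\begin{thm}\label{thm:sample}
There is an integer $C_0\ge60$ with the following property. For every $k\ge2$ there is a $K_{k+1}$-free graph $H$ such that $C_0k$ independent uniformly random vertices of $H$ include the vertices of a copy of $K_k$ with probability at least $1-\exp(-k^{2/5})$.
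\end{thm}

Section~\ref{sec:background} collects the known results that we need. In Section~\ref{sec:packing} we use Theorem~\ref{thm:sample} to reduce the upper bounds to a question about geometries, and in Section~\ref{sec:construction} we prove Theorem~\ref{thm:sample}. Sections~\ref{sec:few} and~\ref{sec:many} supply the geometries for parts (i) and (ii) of Theorem~\ref{thm:main}. The second geometry is a multicolour version of the one in \cite{MSV}.

\section{Background}\label{sec:background}

In a \emph{generalised quadrangle} of order $(s,t)$, every line has $s+1$ points, every point is on $t+1$ lines, two lines share at most one point, and a point outside a line $\ell$ is collinear with exactly one point of $\ell$. It follows that any set of pairwise collinear points lies on a single line. For each prime power $q$ there is a generalised quadrangle $Q(5,q)$ of order $(q,q^2)$, the dual of the Hermitian quadrangle used in \cite{BBL}. Its point set $\calP$ and line set $\calL$ satisfy
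\begin{equation}\label{eq:GQ}
|\calP|=(q+1)(q^3+1),\qquad|\calL|=(q^2+1)(q^3+1);
\end{equation}
see \cite[Chapters 1 and 3]{PT}.

The affine plane $\mathbb{F}_p^2$ has $p+1$ parallel classes of lines, called \emph{directions}. A set of points \emph{determines} a direction if two of its points lie on a line of that class. We use the following extension of a theorem of R\'edei and Megyesi \cite{Sz}.

\begin{thm}[Sz\H{o}nyi]\label{thm:szonyi}
Let $p$ be a prime and let $U\subseteq\mathbb{F}_p^2$ be a set of at most $p$ points that is not contained in a line. Then $U$ determines at least $(|U|+3)/2$ directions.
\end{thm}

Joret, Micek, Reed and Smid \cite[Corollary 2]{JMRS} proved that the vertices of an $n$-vertex graph can be coloured with $O(\sqrt{n/\ln n})$ colours so that no maximal clique with at least two vertices is monochromatic. As observed in \cite{MSV}, taking the largest colour class gives the next statement.

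\begin{thm}[Joret, Micek, Reed, Smid]\label{thm:JMRS}
There is a constant $c_0>0$ such that, for all $k,n\ge2$, every $K_{k+1}$-free graph on $n$ vertices has a set of at least $c_0\sqrt{n\ln n}$ vertices containing no $K_k$.
\end{thm}

Finally, we use Chernoff's bounds for a binomial random variable $Z$. If $\Ex Z\le\mu$ then $\Prob(Z\ge2\mu)\le e^{-\mu/3}$, and if $\Ex Z=\mu$ then $\Prob(Z\le\mu/2)\le e^{-\mu/8}$.

\section{Packing blow-ups}\label{sec:packing}

From now on we write
\[m:=C_0k,\]
where $C_0$ is the constant of Theorem~\ref{thm:sample}. For a graph $F$, let $\nu(F)$ be the largest number of vertex disjoint copies of $K_m$ in $F$.

The next lemma takes the place of \cite[Lemma 3.1]{BBL}. Its proof is the union bound of \cite{DR,FGLPS}. Random blow-ups of graphs other than cliques were placed on lines by Mubayi and Verstra\"ete \cite{MV}.

\begin{lemma}\label{lem:packing}
Let $r,k\ge2$, let $V$ be a set of size $n$, and let $\calL_1,\dots,\calL_r$ be disjoint finite index sets. Let $F_\ell$, for $\ell\in\calL_1\cup\dots\cup\calL_r$, be pairwise edge disjoint graphs on $V$. Suppose that the following hold for every $i$.
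\begin{enumerate}[label=(P\arabic*)]
\item Every copy of $K_{k+1}$ in $\bigcup_{\ell\in\calL_i}F_\ell$ is contained in a single $F_\ell$.\label{P1}
\item Every $U\subseteq V$ of size $\lceil n/r\rceil$ satisfies\label{P2}
\[\sum_{\ell\in\calL_i}\nu(F_\ell[U])>k^{-2/5}\,|U|\ln(er).\]
\end{enumerate}
Then $P_r(k)\le n$.
\end{lemma}

\begin{proof}
Let $H$ be the graph from Theorem~\ref{thm:sample}, and fix $i$. For each $\ell\in\calL_i$ and $v\in V$, choose a vertex $f_\ell(v)$ of $H$ uniformly and independently. Let $G_i$ consist of the edges $uv$ of the graphs $F_\ell$, $\ell\in\calL_i$, for which $f_\ell(u)f_\ell(v)$ is an edge of $H$.

By \ref{P1}, a copy of $K_{k+1}$ in $G_i$ would lie in one $F_\ell$, and $f_\ell$ would map it to a copy of $K_{k+1}$ in $H$. Hence $G_i$ is $K_{k+1}$-free.

Let $|U|=\lceil n/r\rceil$, and take $\nu(F_\ell[U])$ vertex disjoint copies of $K_m$ in each $F_\ell[U]$. Each of them contains a $K_k$ of $G_i$ with probability at least $1-\exp(-k^{2/5})$. These events depend on disjoint sets of the variables $f_\ell(v)$, so they are independent. By \ref{P2},
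\[
\Prob\bigl(G_i[U]\text{ contains no }K_k\bigr)<(er)^{-|U|}\le\binom{n}{|U|}^{-1}.
\]
We may therefore choose $G_i$ so that every set of at least $n/r$ vertices contains a $K_k$. The graphs $G_1,\dots,G_r$ obtained in this way are edge disjoint, and every partition of $V$ into $r$ parts has a part of size at least $n/r$.
\end{proof}

\section{The construction}\label{sec:construction}

Call a graph \emph{$(k,x,\delta)$-robust} if it is $K_{k+1}$-free and, when its vertices are deleted independently with probability $x$, a copy of $K_k$ survives with probability at least $1-\delta$. The property is preserved when $x$ decreases or $\delta$ increases. We write $|H|$ for the number of vertices of $H$.

Joining many copies of $H$ completely to one another keeps the ratio $|H|/k$ unchanged, but the resulting graph fails as soon as one copy fails. The next lemma adds a small proportion of spare copies, in such a way that the failure of any one copy can be repaired. The error probability is then roughly squared.

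\begin{lemma}\label{lem:step}
Let $q\ge4$ be a prime power, let $0\le x\le1-1/q$, and let $H$ be $(k,x+1/q,\delta)$-robust. Then there is a $(k',x,q^{14}\delta^2)$-robust graph $H'$ with
\[
k\le k'\le q^6k\qquad\text{and}\qquad\frac{|H'|}{k'}\le\Bigl(1+\frac2q\Bigr)\frac{|H|}{k}.
\]
\end{lemma}

\begin{proof}
Let $\calP$ and $\calL$ be the points and lines of $Q(5,q)$, and put
\[
B=|\calP|+|\calL|,\qquad k'=(|\calL|+q)k.
\]
By \eqref{eq:GQ} and $q\ge4$, we have $B\le(1+2/q)|\calL|$ and $(q+1)B\le q^7$.

Take disjoint copies $H_z$ of $H$, one for each $z\in\calP\cup\calL$. For every line $\ell$ and every vertex $v$ of $H_\ell$, choose a point $\tau(v)\in\ell$ uniformly and independently. Form $H'$ by joining all pairs of vertices from different copies, with two exceptions.
\begin{enumerate}[label=(E\arabic*)]
\item There are no edges between $H_a$ and $H_b$ when $a$ and $b$ are non-collinear points.\label{E1}
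\item A vertex $v$ of $H_\ell$ has no neighbours in $H_{\tau(v)}$.\label{E2}
\end{enumerate}
Since $|H'|=B|H|$, the stated bounds on $k'$ and $|H'|/k'$ hold.

We first check that $H'$ is $K_{k'+1}$-free for every choice of $\tau$. Let $Q$ be a clique, and let $X$ be the set of points $a$ such that $Q$ meets $H_a$. By \ref{E1} the points of $X$ are pairwise collinear, so $X\subseteq\ell$ for some line $\ell$. If $X\ne\ell$, then $|X|\le q$. If $X=\ell$, then $|X|=q+1$, and $Q$ misses $H_\ell$ by \ref{E2}. In both cases $Q$ meets at most $|\calL|+q$ copies of $H$, so $|Q|\le k'$.

Now delete a random set $D$, containing each vertex independently with probability $x$. Call a point $a$ \emph{bad} if $H_a-D$ contains no $K_k$. Call a line $\ell$ \emph{bad} if, for some $a\in\ell$, the graph $H_\ell-D-\tau^{-1}(a)$ contains no $K_k$. For fixed $a\in\ell$, the vertices of $H_\ell$ belong to $D\cup\tau^{-1}(a)$ independently, each with the same probability, which is at most $x+1/q$. Thus each element of $\calP\cup\calL$ is bad with probability at most $(q+1)\delta$. These $B$ events are independent, so
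\[
\Prob(\text{at least two elements are bad})\le\bigl(B(q+1)\delta\bigr)^2\le q^{14}\delta^2.
\]
By averaging, we can fix $\tau$ so that the same bound holds over the choice of $D$ alone.

It remains to find a $K_{k'}$ in $H'-D$ when at most one element is bad. If there is a bad line, call it $\ell_0$. Otherwise let $\ell_0$ be any line with no bad point. In both cases no point of $\ell_0$ is bad, and no line other than $\ell_0$ is bad. Choose a $K_k$ in $H_a-D$ for each $a\in\ell_0$. Each line $\ell\ne\ell_0$ meets $\ell_0$ in at most one point, so we can also choose a $K_k$ in $H_\ell-D$ all of whose vertices $v$ satisfy $\tau(v)\notin\ell_0$. Neither \ref{E1} nor \ref{E2} applies to any two chosen vertices. They therefore form a clique, of size $\bigl((q+1)+(|\calL|-1)\bigr)k=k'$.
\end{proof}

We iterate the lemma with increasing values of $q$, so that the losses are summable. The scheme is analogous to the iterated codes of Elias \cite{El}.

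\begin{lemma}\label{lem:iterate}
For every $j\ge0$ there are a positive integer $k_j\le2^{3j(j+3)}$ and a $(k_j,1/4,2^{-2^j})$-robust graph with at most $400k_j$ vertices.
\end{lemma}

\begin{proof}
Put
\[
q_j=2^{j+2},\qquad x_j=\tfrac14+2^{-j-1},\qquad\delta_j=2^{-2^j-14(j+3)},
\]
so that $x_j=x_{j+1}+1/q_j$ and $\delta_{j+1}=q_j^{14}\delta_j^2$. Let $k_0=1$. The edgeless graph on $129$ vertices is $(k_0,x_0,\delta_0)$-robust, because $(3/4)^{129}<2^{-43}$. Applying Lemma~\ref{lem:step} with $q_0,\dots,q_{j-1}$ in turn gives a $(k_j,x_j,\delta_j)$-robust graph with $k_j\le\prod_{i<j}q_i^6=2^{3j(j+3)}$. Its number of vertices is at most
\[
129k_j\prod_{i<j}(1+2/q_i)\le129ek_j\le400k_j.\qedhere
\]
\end{proof}

One more step produces every clique number and a much smaller error probability. It uses the shift graph, whose maximum independent sets were shown by Alon \cite{Al} to have no small transversal.

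\begin{proof}[Proof of Theorem~\ref{thm:sample}]
For $H=K_k$ the failure probability is at most $ke^{-C_0}$. Any bounded range of $k$ can thus be handled by enlarging $C_0$, and we assume that $k$ is large.

Let $j$ be least such that $2^{2^j}\ge k^2$, so that $j=O(\ln\ln k)$. Lemma~\ref{lem:iterate} gives a $(\kappa,1/4,k^{-2})$-robust graph $R$ with $|R|\le400\kappa$ and $\kappa=k^{o(1)}$. Put
\[
d=\bigl\lfloor\sqrt{k/\kappa}\bigr\rfloor=k^{1/2-o(1)},
\]
and note that $0\le k-d^2\kappa\le3d\kappa$.

Take a copy $R_{ab}$ of $R$ for each ordered pair of distinct $a,b\in\{1,\dots,2d\}$. Join two different copies $R_{ab}$ and $R_{a'b'}$ completely, unless $b=a'$ or $b'=a$. Then add $k-d^2\kappa$ independent sets of size $d$, each joined to all vertices outside it. The resulting graph $H$ has at most $1600d^2\kappa+3d^2\kappa\le1603k$ vertices.

Among the copies $R_{ab}$ met by a clique, no index occurs both as a first and as a second index. Hence a clique meets at most $d^2$ copies, and $H$ is $K_{k+1}$-free.

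Delete each vertex with probability $1/4$. The probability that more than $d$ copies of $R$ lose all their $K_\kappa$'s is at most $(4d^2k^{-2})^{d+1}\le4^{-d}$. The probability that one of the added independent sets disappears is at most $k4^{-d}$. Suppose that neither event occurs, and let $T$ be a set of $d$ indices containing the first index of every failed copy. The $d^2$ copies $R_{ab}$ with $a\notin T$ and $b\in T$ are completely joined to one another, and each retains a $K_\kappa$. Together with one vertex from each added set, these cliques form a $K_k$. So $H$ is $(k,1/4,(k+1)4^{-d})$-robust.

Finally, let $g(a)$ be the probability that $a$ independent uniform vertices of $H$ include no $K_k$. This is non-increasing in $a$. If the number $Z$ of samples is Poisson with mean $2|H|$, then the vertices of $H$ are missed independently with probability $e^{-2}<1/4$. Hence $\Ex\,g(Z)\le(k+1)4^{-d}$. By Markov's inequality $\Prob(Z\le4|H|)\ge1/2$, and so
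\[
g(4|H|)\le2(k+1)4^{-d}\le\exp(-k^{2/5})
\]
for large $k$. Since $4|H|\le6412k$, the theorem follows.
\end{proof}

\section{Few colours}\label{sec:few}

We apply Lemma~\ref{lem:packing} to an affine plane of prime order. The error probability in Theorem~\ref{thm:sample} is so small that $k/2$ directions per colour are enough. With so few directions, Theorem~\ref{thm:szonyi} excludes every unwanted clique, and no edges have to be removed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:equiv}, we must show that $k^2\le P_r(k)=O(k^2r^2)$ when $k\ge2$ and $k+1\ge\ln^3r$. Considering partitions with $V_3=\dots=V_r=\varnothing$ shows that $P_r(k)\ge P_2(k)$, and $P_2(k)=k^2$ by \cite{BEL}.

For the upper bound, each value of $k$ allows only finitely many values of $r$, and $P_r(k)$ is always finite. We may thus assume that $k$ is large. As $\ln r\le(k+1)^{1/3}$, we then have
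\begin{equation}\label{eq:klarge}
k^{2/5}>6C_0\ln(er).
\end{equation}
By Bertrand's postulate there is a prime $p$ with $2mr\le p\le4mr$. Let $V=\mathbb{F}_p^2$. Choose $r$ disjoint sets of $\lfloor k/2\rfloor$ directions, and let $\calL_i$ consist of the lines whose direction is in the $i$th set. Let the edges of $F_\ell$ be all pairs of points of $\ell$. These graphs are pairwise edge disjoint.

A copy of $K_{k+1}$ in $\bigcup_{\ell\in\calL_i}F_\ell$ is a set of $k+1\le p$ points determining at most $k/2$ directions. By Theorem~\ref{thm:szonyi} it lies on a line, and this line belongs to $\calL_i$. This proves \ref{P1}.

Now let $|U|\ge p^2/r\ge2mp$. Summing over the $p$ lines with a given direction, we obtain
\[
\sum_\ell\nu(F_\ell[U])=\sum_\ell\Bigl\lfloor\frac{|U\cap\ell|}{m}\Bigr\rfloor\ge\frac{|U|}{m}-p\ge\frac{|U|}{2m}.
\]
Each $\calL_i$ has at least $k/3$ directions, so the sum in \ref{P2} is at least $|U|/(6C_0)$. By \eqref{eq:klarge}, condition \ref{P2} holds. Lemma~\ref{lem:packing} gives $P_r(k)\le p^2\le16C_0^2k^2r^2$.
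\end{proof}

\section{Many colours}\label{sec:many}

The lower bound comes from inserting Theorem~\ref{thm:JMRS} into the greedy argument of \cite{FGLPS}.

\begin{lemma}\label{lem:lower}
If $k\ge2$ and $r\ge4$, then $P_r(k)>c_0^2r^2(\ln r)/36$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_r$ be $K_{k+1}$-free graphs on the same $n\le c_0^2r^2(\ln r)/36$ vertices. We construct $V_1,V_2,\dots$ in turn. While the number $n'$ of remaining vertices is at least $r/2$, let $V_i$ be a set of at least $c_0\sqrt{n'\ln n'}$ of them with no $K_k$ in $G_i$. Since $n'\ge\sqrt r$, this step decreases $\sqrt{n'}$ by at least $\frac{c_0}{2}\sqrt{\ln n'}\ge\frac{c_0}{3}\sqrt{\ln r}$. So after at most $r/2$ steps fewer than $r/2$ vertices remain, and we put each of them in a part of its own. No $G_i[V_i]$ contains $K_k$.
\end{proof}

For the upper bound we superimpose blow-ups of two random geometries. The idea of superimposing two blow-ups is due to Hefty, Horn, King and Pfender \cite{HHKP}. Its use with random lines, the rule for removing edges and Lemma~\ref{lem:projections} follow \cite{MSV}, where a single graph is constructed. We need $r$ edge disjoint graphs, so each colour must also survive the lines of all the others. Lemma~\ref{lem:close} controls both sources of removed edges by a sampling argument.

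In the rest of this section $2\le k\le\ln^3r$ and $r$ is large. All $o(1)$ terms refer to $r\to\infty$ and are uniform in $k$. Let $A$ be a large integer constant, to be chosen at the end, and put
\begin{gather*}
L=\lceil\ln r\rceil,\qquad w=Am^3rL,\qquad n=4rw,\qquad N=\lceil nr^{-1/3}\rceil,\qquad M=20wL,\\
\rho=\frac{8m}{w},\qquad t=M\rho=160mL,\qquad\gamma=rt\rho=\frac{1280}{Am}.
\end{gather*}
Then
\begin{equation}\label{eq:sizes}
N=r^{5/3+o(1)},\qquad M=r^{1+o(1)},\qquad\rho=r^{-1+o(1)},\qquad t,\gamma=r^{o(1)}.
\end{equation}

\begin{lemma}\label{lem:projections}
Let $|V|=n$ and $|X|=N$. There are maps $\pi_1,\pi_2\colon V\to X$, all of whose fibres have size at most $2n/N$, such that every $U\subseteq V$ of size $4w$ satisfies $|\pi_1(U)|\ge w$ or $|\pi_2(U)|\ge w$.
\end{lemma}

\begin{proof}
Choose both maps uniformly and independently. By Chernoff's bound, the condition on the fibres holds with probability $1-o(1)$. Since $w/N\le r^{-2/3}/4$, the second condition fails with probability at most
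\[
\binom{n}{4w}\binom{N}{w}^2\Bigl(\frac wN\Bigr)^{8w}\le\Bigl(e^6r^4\Bigl(\frac wN\Bigr)^6\Bigr)^w\le(e/4)^{6w}=o(1).\qedhere
\]
\end{proof}

A \emph{random geometry} on a set $X$ of $N$ points has $M$ lines of each colour $1,\dots,r$, and each point lies on each line independently with probability $\rho$. Two points are \emph{$i$-close} if they lie on a common line of any colour, or on two intersecting lines of colour $i$.

\begin{lemma}\label{lem:close}
There is an absolute constant $C_1$, independent of $A$, such that a random geometry has the following property with probability $1-o(1)$. For every colour $i$, and every probability measure $\mu$ on $X$ with $\mu(x)\le8r/N$ for all $x$, two independent $\mu$-random points are $i$-close with probability at most $C_1\gamma$.
\end{lemma}

\begin{proof}
Put $y=\lceil t^3/\gamma\rceil=r^{o(1)}$. We claim that the following hold with probability $1-o(1)$.
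\begin{enumerate}[label=(R\arabic*)]
\item Every line has at most $2\rho N$ points, and every point is on at most $2t$ lines of each colour.\label{R1}
\item For every set $Y$ of $y$ points, at most $\gamma y^2$ lines contain two or more points of $Y$.\label{R2}
\item For every set $Y$ of $y$ points, the sum of $|\ell\cap Y|$ over the lines with $|\ell\cap Y|\ge3$ is at most $6y$.\label{R3}
\item Every non-empty family of at most $2ty$ lines has a member with at most $30$ points on other members of the family.\label{R4}
\end{enumerate}

Property \ref{R1} follows from Chernoff's bound, as $t\ge160\ln r$ and $\rho N=r^{2/3+o(1)}$. For a fixed $Y$, the number of lines in \ref{R2} is binomial with mean at most $rM\binom y2\rho^2\le\gamma y^2/2$. It exceeds $\gamma y^2$ with probability at most $e^{-\gamma y^2/6}\le e^{-t^3y/6}=o(N^{-y})$, which proves \ref{R2}.

For \ref{R3}, fix $Y$, let $Z$ be the sum in question, and put $\lambda=r^{0.3}$. The lines are independent, so by \eqref{eq:sizes},
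\[
\Ex\lambda^Z\le\Bigl(1+\sum_{a\ge3}(\lambda y\rho)^a\Bigr)^{rM}\le\bigl(1+r^{-2.1+o(1)}\bigr)^{rM}\le2.
\]
Hence $\Prob(Z\ge6y)\le2r^{-1.8y}=o(N^{-y})$.

For \ref{R4}, fix a family of $s\le2ty$ lines. Let $Z$ count the incidences between these lines and the points lying on at least two of them. Put $\lambda=r^{0.1}$. The points are independent, so
\[
\Ex\lambda^Z\le\Bigl(1+\sum_{a\ge2}(\lambda s\rho)^a\Bigr)^{N}\le\bigl(1+r^{-1.8+o(1)}\bigr)^{N}\le2.
\]
Hence $\Prob(Z\ge30s)\le2r^{-3s}$. Since $\sum_{s\ge1}2(rM)^sr^{-3s}=o(1)$, property \ref{R4} follows. This proves the claim, and we now assume \ref{R1}--\ref{R4}.

Put $\Delta=32\gamma y/t$. Call a set $Y$ of $y$ points \emph{spread} if $y_\ell:=|\ell\cap Y|\le\Delta$ for every line $\ell$. We show that a spread set contains $O(\gamma y^2)$ ordered pairs of distinct $i$-close points. Here and below the implied constants are absolute. By \ref{R2} and \ref{R3}, the number of such pairs on a common line is at most $2\gamma y^2+6y\Delta=O(\gamma y^2)$.

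For the other pairs, let $\calS$ be the set of lines of colour $i$ that meet $Y$. By \ref{R1}, $|\calS|\le\sum_{\ell\in\calS}y_\ell\le2ty$. Applying \ref{R4} repeatedly, order $\calS$ so that each line has at most $30$ points on earlier lines. For $z\in X$, let $d_z$ be the sum of $y_\ell$ over the lines of $\calS$ through $z$, omitting the earliest one. The number of ordered pairs from $Y$ lying on two distinct lines of $\calS$ through $z$ is then at most $2\Delta d_z+d_z^2$.

Write $d_z=d_z'+d_z''$, where $d_z'$ comes from the lines with $y_\ell\le2$ and $d_z''$ from those with $y_\ell\ge3$. Each line contributes to at most $30$ of the numbers $d_z$. Thus \ref{R1} and \ref{R3} give
\[
d_z'\le4t,\qquad d_z''\le2t\Delta,\qquad\sum_zd_z\le60ty,\qquad\sum_zd_z''\le180y.
\]
Using $d_z^2\le2(d_z')^2+2(d_z'')^2$, we obtain
\[
\sum_z(2\Delta d_z+d_z^2)\le120t\Delta y+480t^2y+720t\Delta y=O(\gamma y^2),
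\]
because $t\Delta=32\gamma y$ and $t^2\le\gamma y$. This is the required bound for spread sets.

Finally, let $\mu$ be as in the statement, and let $\beta$ be the probability that two independent $\mu$-random points are $i$-close. Sample $y$ points independently from $\mu$. Two of them coincide with probability at most $8ry^2/N=r^{-2/3+o(1)}$. By \ref{R1}, every line has measure at most $16r\rho=\Delta/(2y)$. It therefore receives more than $\Delta$ samples with probability at most $e^{-\Delta/6}\le e^{-5t^2}$. Consequently the sample is a spread set of $y$ distinct points with probability at least $1-r^{-1/2}$. Taking the expected number of ordered $i$-close pairs in the sample gives
\[
y(y-1)\beta\le O(\gamma y^2)+r^{-1/2}y^2.
\]
By \eqref{eq:sizes} we have $r^{-1/2}\le\gamma$ for large $r$, and so $\beta=O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The lower bound follows from Lemmas~\ref{lem:equiv} and~\ref{lem:lower}, after decreasing $c$ to cover $r\le3$. For the upper bound, part (i) covers $k>\ln^3r$. Each $r$ leaves only finitely many other values of $k$. So it suffices to prove, for large $r$ and $2\le k\le\ln^3r$, that
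\[
P_r(k)\le n=4AC_0^3k^3r^2\lceil\ln r\rceil.
\]

Fix $V$, $X$, $\pi_1$ and $\pi_2$ as in Lemma~\ref{lem:projections}. Take two independent random geometries on $X$. For $\sigma\in\{1,2\}$, let $\calL_i^\sigma$ be the set of lines of colour $i$ in geometry $\sigma$, and let $\calL_i=\calL_i^1\cup\calL_i^2$. A vertex $v\in V$ \emph{lies on} a line $\ell$ of geometry $\sigma$ if $\pi_\sigma(v)\in\ell$.

Given a colour $i$, we say that a set $\calB$ of lines \emph{blocks} a pair $uv$ of distinct vertices in either of the following cases.
\begin{enumerate}[label=(B\arabic*)]
\item $\calB$ consists of one line, of any colour, on which both $u$ and $v$ lie.\label{B1}
\item $\calB$ consists of two intersecting lines of colour $i$ from the same geometry, with $u$ on one and $v$ on the other.\label{B2}
\end{enumerate}
For $\ell\in\calL_i$, let the edges of $F_\ell$ be the pairs of vertices on $\ell$ that are not blocked by any set $\calB$ with $\ell\notin\calB$. By \ref{B1}, an edge of $F_\ell$ lies on no line other than $\ell$. In particular, the graphs $F_\ell$ are pairwise edge disjoint.

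To verify \ref{P1}, consider a triangle whose edges come from $\ell_1,\ell_2,\ell_3\in\calL_i$. If these lines are distinct, then two of them belong to the same geometry, and by \ref{B2} they block the third edge. This is impossible, so two of the lines coincide. All three vertices then lie on that line, which forces $\ell_1=\ell_2=\ell_3$. Thus any two adjacent edges of a clique come from the same line, and \ref{P1} follows.

We turn to \ref{P2}. Let $\calE$ be the event that both geometries have the property in Lemma~\ref{lem:close}. Fix a colour $i$, an index $\sigma$, and a set $W\subseteq V$ of size $w$ on which $\pi_\sigma$ is injective. The image of the uniform measure on $W$ under either $\pi_1$ or $\pi_2$ gives each point mass at most $2n/(Nw)=8r/N$. A blocked pair is mapped to an $i$-close pair in one of the two geometries. Therefore,
\begin{equation}\label{eq:blocked}
\text{if $\calE$ holds, then at most $C_1\gamma w^2$ pairs from $W$ are blocked.}
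\end{equation}

Call a set $J\subseteq\calL_i^\sigma$ \emph{spoilt} if every $\ell\in J$ carries either fewer than $2m$ vertices of $W$, or at least $m/8$ pairs from $W$ that are blocked by sets disjoint from $J$.

Fix $J$, and reveal all lines outside $J$ in both geometries. If these block more than $C_1\gamma w^2$ pairs from $W$, then $\calE$ fails by \eqref{eq:blocked}. Suppose that they do not. As $\pi_\sigma$ is injective on $W$, each line of $J$ carries each vertex of $W$ independently with probability $\rho=8m/w$. By the inequalities of Chernoff and Markov, each line of $J$ independently satisfies one of the two alternatives with probability at most
\[
e^{-m}+\frac{C_1\gamma w^2\rho^2}{m/8}=e^{-m}+\frac{512\cdot1280\,C_1}{A}.
\]
Since $m\ge60$, we can choose the absolute constant $A$ so that this is at most $e^{-56}$. Hence, whenever $|J|\ge M/28$,
\[
\Prob(\calE\text{ holds and $J$ is spoilt})\le e^{-2M}.
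\]
There are at most $2r(4er)^w2^M=o(e^{2M})$ choices for $(i,\sigma,W,J)$, and $\Prob(\calE)=1-o(1)$. We may therefore fix the two geometries so that, for all $i$, $\sigma$ and $W$, there is no spoilt set of size at least $M/28$.

Now fix $i$ and a set $U$ of size $n/r=4w$. By Lemma~\ref{lem:projections} there are $\sigma$ and $W\subseteq U$ as above. Call $\ell\in\calL_i^\sigma$ \emph{useless} if $F_\ell[W]$ contains no $K_m$. A useless line $\ell$ carries either fewer than $2m$ vertices of $W$, or more than $m$ pairs from $W$ that are blocked by sets not containing $\ell$. Otherwise we could remove one vertex from each such pair and be left with a $K_m$.

Suppose that at least $M/2$ lines are useless, and let $J_0$ be a uniformly random subset of $\calL_i^\sigma$. Consider a useless line $\ell$ of the second kind. For each of its blocked pairs, fix a blocking set not containing $\ell$. Given that $\ell\in J_0$, each of these sets avoids $J_0$ with probability at least $1/4$. The proportion of them avoiding $J_0$ lies in $[0,1]$, so it is at least $1/8$ with probability at least $1/7$.

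Let $J$ consist of the lines of $J_0$ that carry fewer than $2m$ vertices of $W$, or at least $m/8$ pairs from $W$ blocked by sets disjoint from $J_0$. Every useless line belongs to $J$ with probability at least $1/14$. So $|J|\ge M/28$ for some choice of $J_0$. But $J$ is spoilt, which is a contradiction.

Hence fewer than $M/2$ lines are useless, and
\[
\sum_{\ell\in\calL_i}\nu(F_\ell[U])>\frac M2=10wL>|U|\ln(er).
\]
This proves \ref{P2}, and Lemma~\ref{lem:packing} gives $P_r(k)\le n$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:sample} works with any exponent below $1/2$ in place of $2/5$. Thus, for every $\varepsilon>0$, Theorem~\ref{thm:main}(i) extends to the range $k\ge(\ln r)^{2+\varepsilon}$, with a constant depending on $\varepsilon$.

The graphs of Section~\ref{sec:construction} are only a tool here, but the reader should be aware that they conflict with a conjecture in \cite{AFKK}. That conjecture says that if a graph has linear independence number, then passing to a uniformly random set of vertices lowers this number by a linear amount in expectation. It fails for the complements of our robust graphs, once each vertex has been replaced by two twins.

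Theorem~\ref{thm:main} does not determine the order of $s_r(K_k)$ when both parameters tend to infinity. In particular, we do not know whether the bound $O(k^2r^2)$ in part (i) is tight in $r$; lower bounds of order $k^2r$ and $kr^2$ can be found in \cite{AMSV}. Corollary~\ref{cor:main} does show that no upper bound of the form $a(k)b(r)$ can be smaller than a constant times $k^2r^2\ln r$. We conjecture that this bound holds.

\begin{conj}
There is an absolute constant $C$ such that $s_r(K_k)\le Ck^2r^2\ln r$ for all $r\ge2$ and $k\ge3$.
\end{conj}

By Theorem~\ref{thm:main}, only the case where $k\to\infty$ and $k<\ln^3r$ remains.

\end{document}
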